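\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs,tcolorbox}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\title{\textbf{Unitarity Bounds on the Scale of Baryon and\\ Lepton Number Violation in Nucleon Decay}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract:}
Nucleon lifetimes are conventionally translated into a scale of baryon number ($B$) and lepton number ($L$) violation by dimensional analysis. Here that estimate is replaced by an inequality. If a contact interaction of dimension $d$ with two or more colorless fields respects tree-level unitarity up to an energy $M$, a nucleon of mass $m$ decays at a rate $\Gamma\le K m\,(m/M)^{2(d-4)}$. The constant $K$ is fixed by QCD. It does not depend on the Wilson coefficients or on the number, flavors and spin couplings of the leptons. For three-quark currents and final states without hadrons, $K$ is obtained in closed form, is the same at every $d$, and equals $6.9$ before renormalization group running. An explicit example shows that at $d=9$ the resulting bound on $M$ is within $13\%$ of optimal. For these currents, a decay into three, five or seven leptons with a lifetime below $10^{35}$ years requires $M$ below about $6$~PeV, $17$~TeV or $1.2$~TeV, respectively. If $M\ge1$~TeV, leptonic decays with $|\Delta L|\ge9$ have lifetimes above $10^{51}$ years.

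\medskip
\noindent Keywords: \textit{Baryon number violation - Effective field theory - Lepton number violation - Nucleon decay - Stability of matter - Unitarity}

\tableofcontents

\begin{tcolorbox}[colback=gray!10,colframe=gray!60,title=\textbf{Conceptual Insights}]
\begin{itemize}
\item An interaction that lets a nucleon decay also converts quarks into leptons at high energy, where the conversion probability cannot exceed one.
\item Both processes contain the same leptonic phase-space integral. It cancels between them, so one calculation covers all leptonic operators.
\item A measured lifetime then gives an upper limit on the energy at which the effective theory fails, with no assumption about the size of couplings.
\item Each unit of $|\Delta L|$ lowers the maximal rate by $(m/M)^3$. Only a few of the infinitely many allowed values of $\Delta L$ are within experimental reach.
\end{itemize}
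\end{tcolorbox}

\section{Introduction}

The longevity of matter allows underground detectors to test physics at energies that no accelerator can reach. Since the work of Weinberg and of Wilczek and Zee~\cite{Weinberg79,WZ,Weinberg80}, such tests have been organized by the charges $(\Delta B,\Delta L)$ and the mass dimension $d$ of effective operators. In the Standard Model effective field theory (SMEFT), the dimension is even or odd together with $(\Delta B-\Delta L)/2$, and
\begin{equation}
d\ge\tfrac92|\Delta B|+\tfrac32|\Delta L|
\label{eq:kobach}
\end{equation}
(Ref.~\cite{Kobach}, refined in Ref.~\cite{HS}). These rules allow nucleon decay with every odd $\Delta L$.

The review by Takhistov~\cite{Review} builds on this classification a framework for interpreting a future discovery. Its quantitative link between data and theory is the scaling
\begin{equation}
\Gamma\sim\frac{|C|^2}{\Lambda^{2(d-4)}}\times(\text{matrix element})^2\times(\text{phase space}),
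\label{eq:estimate}
\end{equation}
which assigns a scale $\Lambda$ to a lifetime when the Wilson coefficient $C$ is set to one. Equation~\eqref{eq:estimate} does not bound the scale. The largest permissible $C$ is unspecified, and the other factors vary by many orders of magnitude between operators.

The closest earlier general analysis is that of Heeck and Takhistov~\cite{HT}. They included multi-body phase space and estimated which dimensions are observable for $C\sim1$. Decays with several leptons have been studied for particular operators~\cite{HH,FHS}, and rates have been computed systematically at $d=9$~\cite{ThreeLep,LMZ}. Tree-level completions of higher dimensional operators have been enumerated~\cite{HST}. Perturbativity has been used to constrain masses or couplings of specified mediators~\cite{Beneito,Bhoonah}.

Unitarity offers a way to remove the assumption on $C$. The idea of turning a low energy measurement into an upper limit on a scale is familiar from the Higgs sector~\cite{LQT,CL}, Majorana neutrino masses~\cite{MNW} and flavor physics~\cite{DLN}. Partial-wave methods for multi-particle amplitudes~\cite{BLP} have recently been applied to the $B$-conserving dimension-six SMEFT~\cite{BPS} and to selected operators of dimension seven and eight~\cite{TwoToN}. These applications proceed through an explicit list of operators.

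This work derives a bound that holds at once for all leptonic structures and all dimensions. Naive dimensional analysis~\cite{MG} suggests that the powers of $4\pi$ in a maximal coupling should compensate those in the phase space. The compensation is shown below to be exact, including factorials, spin and Fermi statistics, and the constant that remains is computed.

\section{Motivation and Theoretical Framework}

\subsection{Effective interactions and assumptions}

With the Higgs field set to its vacuum expectation value $v\simeq246$~GeV, consider a Lorentz invariant $B$-violating interaction of dimension $d$,
\begin{equation}
\mathcal L_d=\sum_a J_a\,O_a+\text{h.c.}
\label{eq:L}
\end{equation}
The $J_a$ are color-singlet operators built from light quarks and gluons, and they lower $B$. Each $O_a$ is a sum of products of at least two colorless fields, with any number of derivatives. These fields may be leptons, photons or new light singlets. The index $a$ includes Lorentz components, and the Wilson coefficients are absorbed in $O_a$. From now on $d$ does not count Higgs fields, which are restored in Sec.~\ref{sec:higgs}.

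Two assumptions are made.
\begin{enumerate}
\item[(i)] The decay is computed at first order in $\mathcal L_d$, with QCD treated exactly. Electroweak corrections and the masses of the colorless particles are neglected.
\item[(ii)] The tree-level contact amplitudes of $\mathcal L_d$ for massless particles respect unitarity up to a center-of-mass energy $M$. Operators are renormalized at $M$.
\end{enumerate}
As usual, the largest $M$ allowed by (ii) marks the energy by which new particles or strong dynamics must appear.

Integration by parts and the equations of motion allow the $J_a$ to be chosen as the components of linearly independent conformal primaries of the free theory~\cite{HLMM}. The lowest of them are products of three undifferentiated quark fields, referred to below as three-quark currents.

\subsection{An operator-independent bound on decay rates}

Let $d\Phi$ denote invariant phase space at total momentum $q$, including $(2\pi)^4\delta^4$ and identical-particle factors. Define the positive semidefinite matrices
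\begin{align}
P_{ab}(q)&=\sum_i\int d\Phi_i\,\langle0|J_a|i\rangle\langle0|J_b|i\rangle^*,\\
R_{ab}(q)&=\sum_f\int d\Phi_f\,\langle f|O_a|0\rangle^*\langle f|O_b|0\rangle,\\
W_{ab}(q)&=\sum_X(2\pi)^4\delta^4(p-q-p_X)\,\langle X|J_a|N\rangle\langle X|J_b|N\rangle^*.
\end{align}
Here $i$ runs over free massless quark and gluon states, and $f$ over states of the colorless fields. The decaying state $N$ has momentum $p$ and mass $m$, and its spin is averaged. The states $X$ are exact QCD states, including the vacuum.

For timelike $q$ the matrix $P$ is invertible. Indeed, a primary with at least three fields, dimension $\Delta$ and Lorentz spins $(j_1,j_2)$ has $\Delta-j_1-j_2\ge3$. This is strictly above the conformal unitarity bounds, where the two-point function is positive definite inside the forward cone~\cite{Mack}. For three-quark currents invertibility is verified directly in Sec.~\ref{sec:P}.

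The central result is that, under (i) and (ii),
\begin{equation}
\boxed{\;\Gamma\le K_d\,m\left(\frac mM\right)^{2(d-4)},\qquad
K_d=\frac1{2m^2}\int\frac{d^4q}{(2\pi)^4}\left(\frac{q^2}{m^2}\right)^{d-4}\mathrm{Tr}\big[W P^{-1}\big],\;}
\label{eq:main}
\end{equation}
where the integral extends over the forward light cone. The operators $O_a$ do not appear in $K_d$.

To derive Eq.~\eqref{eq:main}, note first that the decay amplitude is $\sum_a\langle f|O_a|0\rangle\langle X|J_a|N\rangle$. Squaring it and summing over final states gives
\begin{equation}
\Gamma=\frac1{2m}\int\frac{d^4q}{(2\pi)^4}\,\mathrm{Tr}\,[W(q)R(q)].
\label{eq:rate}
\end{equation}
Because $f$ contains at least two particles, $R$ has no term proportional to $\delta(q^2)$.

Next consider the scattering $i\to f$, with amplitude $\sum_a\langle f|O_a|0\rangle\langle0|J_a|i\rangle$. At fixed $q$ this is the kernel of an operator $T(q)$ from $L^2(d\Phi_i)$ to $L^2(d\Phi_f)$. It factorizes as $T=VU$, where
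\begin{equation}
(U\psi)_a=\sum_i\int d\Phi_i\,\langle0|J_a|i\rangle\,\psi(i),\qquad
(Vc)(f)=\sum_a\langle f|O_a|0\rangle\,c_a .
\end{equation}
Since $UU^\dagger=P$ and $V^\dagger V=R$, its operator norm satisfies
\begin{equation}
\|T\|^2=\|VPV^\dagger\|=\|P^{1/2}RP^{1/2}\|.
\label{eq:norm}
\end{equation}

The states $i$ and $f$ have different baryon numbers, so $iT$ is an off-diagonal block of the $S$-matrix. A block of a unitary operator has norm at most one. Assumption (ii) therefore gives $\|T\|\le1$ at $q^2=M^2$. For $2\to2$ scattering with $S_J=1+2ia_J$, this is the standard condition $|a_J|\le1/2$.

The energy dependence of $T$ is fixed by $d$. A contact amplitude with $k_i$ incoming and $k_f$ outgoing particles is homogeneous of degree $d-k_i-k_f$ in the momenta. The square root of the $k$-body measure has degree $k-2$. Every block of $T$ thus scales with the same power,
\[
(d-k_i-k_f)+(k_i-2)+(k_f-2)=d-4 .
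\]
With Lorentz invariance this gives $\|T(q)\|^2\le(q^2/M^2)^{d-4}$ for all timelike $q$. By Eq.~\eqref{eq:norm}, the matrix inequality
\begin{equation}
R(q)\le\left(\frac{q^2}{M^2}\right)^{d-4}P(q)^{-1}
\label{eq:matrix}
\end{equation}
follows. Quarks are treated as physically free only at the energy $M$. At lower $q^2$, Eq.~\eqref{eq:matrix} is a statement about the leptonic integral $R$, in which $P$ is simply a known function.

Inserting Eq.~\eqref{eq:matrix} into Eq.~\eqref{eq:rate} and using $W\ge0$ proves Eq.~\eqref{eq:main}. All interference among the terms of $\mathcal L_d$ is included. The same derivation applies to any subset of the states $X$, and to a nucleus decaying with any $\Delta B$.

\section{Bounds on Nucleon Decays ($|\Delta B|=1$)}

\subsection{Three-quark spectral densities}
\label{sec:P}

It is useful to compute $P$ for three quarks accompanied by $k-3$ massless scalars. Let $s=q^2$. The phase-space volume is
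\begin{equation}
\Phi_k=\frac{(s/16\pi^2)^{k-2}}{8\pi\,(k-1)!\,(k-2)!},\qquad \Phi_3=\frac{s}{256\pi^3}.
\end{equation}
In the rest frame, write the helicity spinors as $\lambda_j=s^{1/4}(a_j,b_j)$. Momentum conservation states that $a$ and $b$ are orthonormal vectors in $\mathbb C^k$, and the measure is $U(k)$ invariant~\cite{Stiefel}. Hence the variables $x_j=|a_j|^2$ are uniform on the simplex, and $b$ is uniform on the unit sphere orthogonal to $a$.

Averaging over $b$ replaces $|b_3|^2$ by $(1-x_3)/(k-1)$ and $|a_1b_2-a_2b_1|^2$ by $(x_1+x_2)/(k-1)$. The remaining averages are
\[
\langle x_1x_2\rangle=\frac1{k(k+1)},\qquad \langle x_1x_2x_3\rangle=\frac1{k(k+1)(k+2)} .
\]
For three distinct quark fields contracted with the color tensor $\epsilon$, the eigenvalues of $P$ are then $6\,\Phi_k\,s^{3/2}\,t_k$, with $t_k$ given in Tab.~\ref{tab:P}. The last row uses the component with amplitude $a_1a_2a_3^*$. Its squared Clebsch--Gordan coefficients are $1/3$ for spin $3/2$ and $2/3$ for spin $1/2$, and its mean square is $\langle x_1x_2x_3\rangle$.

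\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{ccccc}
\toprule
\textbf{Lorentz type}&\textbf{Spin}&\textbf{Average}&$t_k$&$t_3$\\
\midrule
$(\frac12,0)$&$\frac12$&$\langle|a_1b_2-a_2b_1|^2x_3\rangle$&$\frac{2}{(k-1)k(k+1)}$&$\frac1{12}$\\
$(\frac32,0)$&$\frac32$&$\langle x_1x_2x_3\rangle$&$\frac1{k(k+1)(k+2)}$&$\frac1{60}$\\
$(1,\frac12)$&$\frac32$&$\langle x_1x_2|b_3|^2\rangle$&$\frac1{(k-1)k(k+2)}$&$\frac1{30}$\\
$(1,\frac12)$&$\frac12$&$\frac32\langle x_1x_2x_3\rangle-\frac12\langle x_1x_2|b_3|^2\rangle$&$\frac{k-2}{(k-1)k(k+1)(k+2)}$&$\frac1{120}$\\
\bottomrule
\end{tabular}
\caption{Spectral weights of the three-quark currents by rest-frame spin. Parity conjugate currents have the same weights.}
\label{tab:P}
\end{table}

Different Lorentz types do not mix in $P$. They differ in helicity content, in rest-frame spin, or in their symmetry under exchange of the two quarks of equal helicity. Within each type, the flavor structure and identical fields only contribute a Gram matrix that is independent of $k$. As a check, the first row gives $P=s^{5/2}/(512\pi^3)$ at $k=3$. This reproduces the leading spectral density $s^2/(64\pi^4)$ of the Ioffe current~\cite{Ioffe}, whose normalization is four times larger.

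\subsection{The universal hadronic constant}

For final states without hadrons, $W=(2\pi)^4\delta^4(p-q)\,ww^\dagger$ with $w_a=\langle0|J_a|N\rangle$. The corresponding part of $K_d$ is
\begin{equation}
K_0=\frac{w^\dagger P(p)^{-1}w}{2m^2},
\label{eq:K0def}
\end{equation}
which is independent of $d$. Up to parity and isospin, the proton has three couplings to three-quark currents,
\begin{gather}
\langle0|\epsilon\,(u_Rd_R)u_L|p\rangle=\alpha\,P_Lu_p,\qquad
\langle0|\epsilon\,(u_Ld_L)u_L|p\rangle=\beta\,P_Lu_p,\nonumber\\
\langle0|\epsilon\,(u_R^T\mathcal C\,z\!\cdot\!\gamma\,u_L)\,z\!\cdot\!\gamma\,d_R|p\rangle
=-\tfrac12f_N\,(p\cdot z)\,z\!\cdot\!\gamma\,P_Ru_p .
\label{eq:couplings}
\end{gather}
Here $u_p$ is the proton spinor, $P_{L,R}$ are chiral projectors, $\mathcal C$ is the charge conjugation matrix and $z^2=0$. The three couplings contribute to $w^\dagger P^{-1}w$ as follows.

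The first current has $|w|^2=\alpha^2m$ and $P=m^5/(512\pi^3)$. It contributes $512\pi^3\alpha^2/m^4$.

The second contains two identical quarks. Its amplitude is $Y_1+Y_2$, with $Y_1=\langle13\rangle\lambda_2$ and $Y_2=\langle23\rangle\lambda_1$. The Schouten identity gives $Y_1-Y_2=\langle12\rangle\lambda_3$, so $Y_1$, $Y_2$ and $Y_1-Y_2$ have equal norms. Thus $\|Y_1+Y_2\|^2=3\|Y_1\|^2$. With the identical-particle factor $1/2$, $P$ is larger by $3/2$ and the contribution is $\frac23\cdot512\pi^3\beta^2/m^4$.

For the third, choose $z=\frac12(1,0,0,1)$ in the rest frame. Equation~\eqref{eq:couplings} then selects the parity conjugate of the component $a_1a_2a_3^*$ and gives it the magnitude $f_Nm^{3/2}/4$. Since $w$ has spin $1/2$, this component carries $2/3$ of $|w|^2$, so $|w|^2=3f_N^2m^3/32$. With $P=m^5/(5120\pi^3)$, the contribution is $480\pi^3f_N^2/m^2$. There is one other flavor structure of this Lorentz type, $u_Ru_Rd_L$. Its matrix element is larger by a factor $-2$, because the isospin-$3/2$ combination $u_Ru_Rd_L+2u_Rd_Ru_L$ does not couple to the proton. Its $P$ is larger by a factor $2$. The two structures together give $1440\pi^3f_N^2/m^2$.

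Parity conjugate currents double the sum, and Eq.~\eqref{eq:K0def} becomes
\begin{equation}
\boxed{\;K_0=\frac{512\pi^3}{m^6}\left(\alpha^2+\frac23\beta^2\right)+\frac{1440\pi^3}{m^4}f_N^2\simeq6.9 .\;}
\label{eq:K0}
\end{equation}
The numerical value uses $m=0.938$~GeV and the lattice results $|\alpha|\simeq0.0126$~GeV$^3$, $|\beta|\simeq0.0127$~GeV$^3$~\cite{Yoo} and $f_N\simeq3.54\times10^{-3}$~GeV$^2$~\cite{RQCD}, all at $2$~GeV. These inputs make $K_0$ uncertain by about $20\%$. Isospin gives the same constant for the neutron.

Running from $2$~GeV to $M$ multiplies the $(\frac12,0)$ matrix elements by
\[
A=\prod\big[\alpha_s(\mu_{\rm low})/\alpha_s(\mu_{\rm high})\big]^{2/(11-2n_f/3)},
\]
where the product is over intervals with $n_f$ active flavors. The matrix elements of the other Lorentz types decrease~\cite{Peskin}. The factor $A$ is about $1.4$ at $1$~TeV and $1.7$ at $10^8$~GeV. All numerical limits below use $A=2$.

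Final states with hadrons have $q^2\le(m-m_\pi)^2$. Let $K_h$ be their contribution to $K_9$ at $2$~GeV. Equation~\eqref{eq:main} then gives, for three-quark currents,
\begin{equation}
K_d\le A^2\Big[K_0+(1-m_\pi/m)^{2(d-9)}K_h\Big],\qquad d\ge9 .
\label{eq:Kd}
\end{equation}
The number $K_h$ is finite. Boosting Tab.~\ref{tab:P} gives $\|P^{-1}\|\le\text{const}\times q_0^3/(q^2)^4$, so the weight multiplying $W$ is bounded on the compact decay region. A single QCD constant, which is not evaluated here, thus controls all modes with mesons at all $d\ge9$.

\subsection{Operators with Higgs fields}
\label{sec:higgs}

Suppose $\mathcal L_d$ arises from SMEFT operators with $n$ undifferentiated Higgs doublets. The physical Higgs field $h$ then enters as $(1+h/v)^n\mathcal L_d$. Channels with additional bosons can strengthen unitarity bounds~\cite{MNW,CL}. Placing the Higgs bosons in the initial state keeps the result independent of the leptonic operator.

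The amplitude with $j\le n$ incoming Higgs bosons equals the original one times $n!/[(n-j)!\,v^j]$, which is at least $j!/v^j$. With the identical-particle factor $1/j!$ and $k=3+j$, each block of $P$ is multiplied by at least
\[
\frac{j!}{v^{2j}}\,\frac{\Phi_k\,t_k}{\Phi_3\,t_3}.
\]
The ratio $t_k/t_3$ is smallest in the first row of Tab.~\ref{tab:P}. The other rows exceed it by the factors $\frac{5(k-1)}{2(k+2)}$, $\frac{5(k+1)}{4(k+2)}$ and $\frac{5(k-2)}{k+2}$, each at least one for $k\ge3$. The new spectral matrix therefore obeys
\begin{equation}
P^{(j)}\ge\frac1{c_j}\left(\frac{s}{16\pi^2v^2}\right)^jP,\qquad c_j=\frac{(j+2)!\,(j+4)!}{48\,j!}.
\end{equation}
In this channel $T$ has degree $d+j-4$, so $R\le(s/M^2)^{d+j-4}[P^{(j)}]^{-1}$. Equation~\eqref{eq:rate} now yields
\begin{equation}
\Gamma\le K_d\,m\left(\frac mM\right)^{2(d-4)}\min_{0\le j\le n}\;c_j\left(\frac{4\pi v}{M}\right)^{2j},
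\qquad c_0,c_1,c_2=1,\,15,\,180 .
\label{eq:higgs}
\end{equation}

\subsection{Optimality of the bound}
\label{sec:opt}

For a single $(\frac12,0)$ current, rotational invariance makes $P$ and $R$ multiples of the $2\times2$ identity in the rest frame. Equations~\eqref{eq:matrix} and \eqref{eq:main} are then equalities at every $d$, provided $M$ is the energy at which the quark-to-lepton channel saturates unitarity. Other assignments of particles to the initial and final states could saturate earlier. The following example, which induces $p\to e^+\nu\nu$, shows that they need not:
\begin{equation}
\mathcal L_9=C\,\epsilon\,(u_Rd_R)(u_Le_L)(\nu_\mu^\dagger\nu_\tau^\dagger)+\text{h.c.}
\label{eq:example}
\end{equation}

The six fields are distinct, so different assignments give separate blocks of the connected $T$-matrix. The color-summed squared amplitude is $6|C|^2$ times one factor $s_{ij}=2p_i\cdot p_j$ for each spinor pair in Eq.~\eqref{eq:example}. For each block write $\mathrm{Tr}\,T^\dagger T=\eta\,|C|^2\Phi_3^2s^3$. If color and rotational symmetry make every nonzero singular value at least $g$-fold degenerate, then $\|T\|^2\le(\eta/g)|C|^2\Phi_3^2s^3$.

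A pair split between the initial and final states contributes $2EE'(1-\cos\theta)$. By H\"older's inequality, a product of $r$ angular factors $1-\cos\theta$ has average at most $2^r/(r+1)$, with equality for $r=1$. The other ingredients are $\Phi_2\Phi_4=\Phi_3^2/3$ and the three-body and four-body averages
\[
\langle s_{12}E_3\rangle_3=\frac{s^{3/2}}{12},\qquad
\langle E_1E_2E_3\rangle_3=\frac{7s^{3/2}}{240},\qquad
\langle s_{12}\rangle_4=\frac s6,\qquad
\langle s_{12}s_{34}\rangle_4=\frac{s^2}{60}.
\]
There are four cases.
\begin{itemize}
\item \emph{$3\to3$ with one pair split.} Here $\eta=6\cdot2/12^2=1/12$. The quark-to-lepton block has exactly two equal singular values, giving $\eta/g=1/24$. All other assignments separate the quarks, so $g\ge6$.
\item \emph{$3\to3$ with three pairs split.} Here $\eta\le6\cdot8\cdot2\,(7/240)^2<1/12$ and $g\ge6$.
\item \emph{$2\leftrightarrow4$ with no pair split.} Here $\eta=6\cdot\frac13\cdot\frac1{60}=1/30$.
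\item \emph{$2\leftrightarrow4$ with two pairs split.} Both energies on the two-body side equal $\sqrt s/2$, and a product of two energies on the other side is at most $s/4$. Hence $\eta\le6\cdot\frac13\cdot\frac43\cdot\frac14\cdot\frac16=1/9$. The two-body state is either colored or consists of two leptons of opposite helicity, with angular momentum at least one. Thus $g\ge3$ and $\eta/g\le1/27$.
\end{itemize}

The quark-to-lepton block is the largest. All contact amplitudes are therefore unitary up to $M$ when $|C|^2M^{10}=24\,(256\pi^3)^2$. Equation~\eqref{eq:rate} with $R=|C|^2\Phi_3s^{3/2}/12$ gives
\begin{equation}
\Gamma(p\to e^+\nu\nu)=\frac{\alpha^2|C|^2m^5}{6144\pi^3}=\frac{256\pi^3\alpha^2}{m^6}\;m\left(\frac mM\right)^{10}.
\label{eq:attained}
\end{equation}
As a check, the middle expression becomes the muon width $G_F^2m^5/(192\pi^3)$ for $|\alpha C|=4\sqrt2\,G_F$.

The constant attained in Eq.~\eqref{eq:attained} is $1.8$, compared with $K_0=6.9$ for all currents together. Within the class of Eq.~\eqref{eq:L}, the $d=9$ limit on $M$ thus exceeds the best possible one by at most a factor $(6.9/1.8)^{1/10}\simeq1.14$. By contrast, the $C\sim1$ estimate of Ref.~\cite{HT} has the three-body coefficient $1/(512\pi^3)\simeq6\times10^{-5}$. With $\Lambda$ identified with $M$, the unitary interaction \eqref{eq:example} exceeds that estimate by more than four orders of magnitude in rate.

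\subsection{Other hadronic operators and single-lepton modes}

Operators $J_a$ with gluons, derivatives or additional quarks are covered by Eq.~\eqref{eq:main}, but their couplings to the nucleon are mostly unknown. They can be bounded by the positivity argument familiar from QCD sum rules~\cite{Ioffe}. Collect all primaries of dimension $\Delta$, and let $G(t)$ be their exact Euclidean correlation matrix at zero spatial momentum. Keeping only the nucleon state gives $G(t)\ge ww^\dagger e^{-mt}/(2m)$. Since $P(E)\propto E^{2\Delta-4}$, the free correlator is
\[
G_{\rm free}(t)=\int_0^\infty\frac{dE}{2\pi}\,P(E)\,e^{-Et}=\frac{m\,(2\Delta-4)!}{2\pi\,(mt)^{2\Delta-3}}\,P(m).
\]
Let $Z$ be the smallest number for which $G(t)\le Z\,G_{\rm free}(t)$. For a positive matrix $Q$, the inequality $ww^\dagger\le Q$ implies $w^\dagger Q^{-1}w\le1$. The contribution of these operators to Eq.~\eqref{eq:K0def} therefore satisfies
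\begin{equation}
K_0(\Delta)\le Z\,\frac{(2\Delta-4)!\;e^{mt}}{2\pi\,(mt)^{2\Delta-3}} .
\end{equation}
Asymptotic freedom suggests that $Z$ is of order one at short times, apart from renormalization factors. It is not computed here. For orientation, $\Delta=9/2$, $mt=1$ and $Z=1$ give $52$, consistent with Eq.~\eqref{eq:K0}. At fixed $Z$ and leptonic content, raising $\Delta$ by one multiplies the bound on the rate by $(2\Delta-3)(2\Delta-2)/(Mt)^2$. This is small for $\Delta\ll Mt/2$.

Operators with only one colorless field are excluded from Eq.~\eqref{eq:L}, because one massless particle cannot carry timelike momentum. The benchmark mode $p\to e^+\pi^0$ is handled by ordinary $2\to2$ unitarity. Take $\sum C_{\chi\chi'}\,\epsilon\,(u_\chi d_\chi)(u_{\chi'}e_{\chi'})$ with $\chi,\chi'=L,R$. The $s$-wave entries of $T$ for $ud\to\bar ue^+$ have magnitude $\sqrt2\,s|C_{\chi\chi'}|/(8\pi)$, multiplied by $3/2$ when $\chi=\chi'$. Neglecting the pion mass, $\Gamma=\frac m{32\pi}\sum_{\chi'}|\sum_\chi C_{\chi\chi'}F_{\chi\chi'}|^2$, where $F_{\chi\chi'}$ are the $p\to\pi^0$ form factors. Each row of $T$ has norm at most one, so the Cauchy--Schwarz inequality gives
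\begin{equation}
\Gamma(p\to e^+\pi^0)\le\frac{2\pi m}{M^4}\left(F_{RL}^2+\frac49F_{LL}^2\right).
\label{eq:d6}
\end{equation}
Both form factors have magnitude about $0.11$~GeV$^2$ at $2$~GeV~\cite{Yoo} and run with the factor $A$.

\section{Interpreting Nucleon Decay Searches}

\subsection{Implications of a discovery}

A decay observed with partial lifetime $\tau$ implies
\begin{equation}
M\le m\,(K_d\,m\tau)^{1/(2d-8)} .
\label{eq:ceiling}
\end{equation}
Table~\ref{tab:M} evaluates this limit for $\tau=10^{35}$ years, a benchmark of Ref.~\cite{Review}, where $m\tau=4.5\times10^{66}$. Shorter lifetimes give lower limits. The SMEFT parity rule forbids three-lepton operators of total dimension nine with $|\Delta(B-L)|=0$ or $4$. These modes need a Higgs field, for which Eq.~\eqref{eq:higgs} applies with $j=1$, or else $d\ge10$, which lowers the limit further.

\begin{table}[ht]
\centering
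\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lccc}
\toprule
\textbf{Process}&$d$&\textbf{Equation}&\textbf{Maximal $M$ (GeV)}\\
\midrule
$p\to e^+\pi^0$&6&\eqref{eq:d6}&$4\times10^{16}$\\
$p\to e^+\gamma$&8&\eqref{eq:ceiling}&$3\times10^{8}$\\
$p\to e^+\nu\nu$, \ $n\to\bar\nu\bar\nu\bar\nu$&9&\eqref{eq:ceiling}&$6\times10^{6}$\\
$p\to e^+e^+e^-$, \ $n\to\nu\nu\nu$ \ (in SMEFT)&9&\eqref{eq:higgs}&$2\times10^{6}$\\
five leptons&12&\eqref{eq:ceiling}&$1.7\times10^{4}$\\
seven leptons&15&\eqref{eq:ceiling}&$1.2\times10^{3}$\\
nine leptons&18&\eqref{eq:ceiling}&$2.5\times10^{2}$\\
\bottomrule
\end{tabular}
\caption{Upper limits on the unitarity scale for a free-nucleon partial lifetime of $10^{35}$ years. Each decay is assumed to proceed through its own contact interaction with three-quark currents. The listed $d$ is the lowest permitted by the field content. All rows but the first use $K_d=A^2K_0\simeq28$.}
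\label{tab:M}
\end{table}

The limits are insensitive to the hadronic input. Doubling $K_d$ raises the limit by $7\%$ at $d=9$ and by $3\%$ at $d=15$.

Undetected neutrinos hide the number of leptons, but $d$ can still be accessible. For a single $(\frac12,0)$ current, Sec.~\ref{sec:opt} showed that $R\propto(q^2)^{d-4}P^{-1}$. The missing-mass spectrum in a decay to a meson plus neutrinos is then $(q^2)^{d-4}$ times a function fixed by QCD. Its shape determines $d$ and carries no other information about the leptonic operator.

\subsection{The observable part of the $(\Delta B,\Delta L)$ landscape}

For nucleon decay, Eq.~\eqref{eq:kobach} reads $2(d-4)\ge3|\Delta L|+1$. Suppose interactions of several dimensions are present and each $\mathcal L_d$ satisfies (ii). By Eq.~\eqref{eq:rate}, $\sqrt\Gamma$ is a seminorm of the interaction, so the triangle inequality bounds it by a geometric series in $m/M$. For three-quark currents and $|\Delta L|\ge3$ this gives
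\begin{equation}
\boxed{\;\Gamma_{\Delta L}\le\frac{K\,m}{(1-m/M)^2}\left(\frac mM\right)^{3|\Delta L|+1}.\;}
\label{eq:landscape}
\end{equation}
For the sum of all modes without hadrons, $K=A^2K_0$. For the total rate, $K$ is the right-hand side of Eq.~\eqref{eq:Kd} at $d=(9+3|\Delta L|)/2$.

If $M\ge1$~TeV, the modes without hadrons satisfy
\begin{equation}
\tau_{|\Delta L|=7}\gtrsim3\times10^{33}\ \text{years},\qquad
\tau_{|\Delta L|\ge9}\gtrsim5\times10^{51}\ \text{years}.
\end{equation}
Modes with mesons could bring $|\Delta L|\ge9$ within reach of a $10^{35}$ year search only if the dimensionless QCD number $K_h$ exceeded $10^{18}$. Barring that, such searches can find at most the eight sectors $\Delta L=\pm1,\pm3,\pm5,\pm7$ through these currents, however large the Wilson coefficients are within unitarity.

\section{Summary}

Unitarity bounds the leptonic spectral density of a $B$-violating interaction by the inverse of a quark spectral density. This turns the scaling estimate of Eq.~\eqref{eq:estimate} into the inequality \eqref{eq:main}, valid for arbitrary leptonic operators with two or more fields at every dimension. For three-quark currents and final states without hadrons, the constant is given by Eq.~\eqref{eq:K0}, and the resulting limit on the scale is nearly optimal at $d=9$. A discovery then fixes a maximal scale, and large $|\Delta L|$ is out of reach.

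The scale $M$ is that of tree-level unitarity, imposed separately at each dimension, and it need not coincide with a particle mass. Electroweak corrections and lepton masses have been neglected. For multi-lepton modes with mesons, for higher hadronic operators and for multi-nucleon decays, the inequality holds but its constant has not been evaluated. In each case that constant is a purely hadronic or nuclear quantity, and one calculation of it would cover every leptonic operator of the same dimension.

\end{document}
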